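\documentclass[11pt,a4paper]{article}
\usepackage[top=2.1cm,bottom=2.1cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title{An exact solution to the Erd\H{o}s--Hajnal odd cycle problem\\ and odd cycle lengths in $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Erd\H{o}s and Hajnal from 1981, Liu and Montgomery [J. Amer. Math. Soc., 2023] proved that the reciprocals of the odd cycle lengths of a graph with chromatic number $k$ sum to at least $(\frac12-o(1))\log k$. We determine the minimum of this sum exactly for all large $k$: it is attained by $K_k$, and every extremal graph contains $K_k$. In fact, the sum is at least $(1-o(1))\log k$ unless the graph has cycles of all lengths from $3$ to $k$, and the constant $1$ is best possible.

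We also prove that if the sum is at most $\frac12\log N$, then some subgraph on at most $N$ vertices retains the chromatic number up to a factor $N^{o(1)}$. For every graph $H$ containing a cycle, this reduces the problem for $H$-free graphs to that of finding the least order of an $H$-free graph with given chromatic number. We obtain the lower bound $(\frac{s}{2(s-1)}-o(1))\log k$ for $K_{s,t}$-free graphs and the asymptotically sharp bound $(\frac{r-1}{2(r-2)}+o(1))\log k$ for $K_r$-free graphs.
\end{abstract}

\section{Introduction}

Let $\cC(G)$ be the set of cycle lengths of a graph $G$. Since $G$ is bipartite precisely when $\cC(G)$ has no odd element, one expects a large chromatic number to force many odd cycle lengths. Erd\H{o}s and Hajnal \cite{EH} showed in 1966 that a graph with chromatic number $k\ge3$ has an odd cycle of length at least $k-1$. Gy\'arf\'as \cite{Gy} proved that it has at least $\lfloor (k-1)/2\rfloor$ distinct odd cycle lengths. The complete graph $K_k$ is extremal for both results.

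A count of the lengths does not tell us how they are distributed. A measure that does is
\[
\sigma(G):=\sum_{\ell\in\cC(G),\ \ell\text{ odd}}\frac1\ell .
\]
The \emph{odd cycle problem}, posed by Erd\H{o}s and Hajnal in 1981, asks whether $\sigma(G)\to\infty$ as $\chi(G)\to\infty$. The corresponding question for all cycle lengths was settled by Gy\'arf\'as, Koml\'os and Szemer\'edi \cite{GKS}, but the odd case stayed open for four decades. After partial progress by Sudakov and Verstra\"ete \cite{SV2}, it was solved by Liu and Montgomery.

\begin{theorem}[\cite{LM}]\label{thm:LM}
Every graph $G$ with chromatic number $k$ satisfies $\sigma(G)\ge(\frac12-o(1))\log k$.
\end{theorem}

\subsection{The exact minimum}

The constant $\frac12$ in Theorem~\ref{thm:LM} is attained by $K_k$. However, the error term is large enough to hide a loss of almost all the cycle lengths of $K_k$, since those between $k/\log k$ and $k$ contribute only $O(\log\log k)$. Under an edge condition, an exact result was found recently. Milojevi\'c, Montgomery, Pokrovskiy and Sudakov \cite{MMPS} confirmed, for large $k$, Erd\H{o}s's conjecture that $K_{k,n-k}$ minimizes $\sum_{\ell\in\cC(G)}1/\ell$ among $n$-vertex graphs with at least $k(n-k)$ edges, where $n\ge 2k$. Our first result is the exact solution under a chromatic number condition, both for the odd cycle lengths and for all cycle lengths.

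\begin{theorem}\label{thm:exact}
Let $k$ be sufficiently large, and let $G$ be a graph with $\chi(G)\ge k$. Then
\[
\sigma(G)\ge\sigma(K_k)=\sum_{3\le\ell\le k,\ \ell\text{ odd}}\frac1\ell
\qquad\text{and}\qquad
\sum_{\ell\in\cC(G)}\frac1\ell\ge\sum_{\ell=3}^k\frac1\ell .
\]
If equality holds in either bound, then $G$ contains $K_k$.
\end{theorem}

For large $k$, the first bound contains the results of \cite{EH,Gy} quoted above. We deduce it from a stronger statement: avoiding even one cycle length of $K_k$ asymptotically doubles the minimum.

\begin{theorem}\label{thm:gap}
For every $\eps>0$ there is $k_0$ such that the following holds for $k\ge k_0$. If $\chi(G)\ge k$ and $\sigma(G)\le(1-\eps)\log k$, then $G$ contains a cycle of every length from $3$ to $k$.
\end{theorem}

The factor $1-\eps$ cannot be replaced by $1+\eps$. Indeed, there are triangle-free graphs with chromatic number $k$ and $k^{2+o(1)}$ vertices \cite{E61}, and every $n$-vertex graph $G$ has $\sigma(G)\le\frac12\log n$.

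\subsection{Odd cycle lengths in $H$-free graphs}

A graph is \emph{$H$-free} if it has no subgraph isomorphic to $H$. Forbidding a subgraph is known to enlarge the set of cycle lengths. Sudakov and Verstra\"ete \cite{SV1} found many consecutive even lengths in $H$-free graphs of large average degree. Kostochka, Sudakov and Verstra\"ete \cite{KSV} found $\Omega(k^2\log k)$ consecutive lengths in triangle-free graphs with chromatic number $k$. These results do not bound the starting point of the interval in terms of the degree or the chromatic number, so they give no lower bound on the sum of reciprocals.

Hou, Jin, Yang and Yang \cite{HJYY} proved that $K_{s,t}$-free graphs with average degree $d$, where $t\ge s\ge2$, satisfy $\sum_{\ell\in\cC(G)}1/\ell\ge(\frac{s}{2(s-1)}-o(1))\log d$. The cycles they find are even, and they asked for odd counterparts of their results. Our second result handles all forbidden subgraphs at once. It says that, up to a subpolynomial factor in the chromatic number, the only way to make $\sigma(G)$ small is to use few vertices.

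\begin{theorem}\label{thm:local}
Let $N$ be a sufficiently large integer. Every graph $G$ with $\sigma(G)\le\frac12\log N$ has a subgraph with at most $N$ vertices and chromatic number at least
\[
\chi(G)\cdot\exp\left(-40\sqrt{\log N\log\log N}\right).
\]
\end{theorem}

Let $H$ be a graph containing a cycle. Among $H$-free graphs $G$ with $\chi(G)\ge k$, let $n_H(k)$ be the minimum of $|V(G)|$ and let $\sigma_H(k)$ be the infimum of $\sigma(G)$.

\begin{corollary}\label{cor:H}
For every fixed graph $H$ containing a cycle,
\[
\tfrac12\log n_H\big(k^{1-o(1)}\big)\le\sigma_H(k)\le\tfrac12\log n_H(k).
\]
In particular, the following hold for fixed integers $t\ge s\ge2$ and $r\ge3$.
\begin{enumerate}[label=$(\arabic*)$]
\item $\sigma_{K_{s,t}}(k)\ge\left(\frac{s}{2(s-1)}-o(1)\right)\log k$.
\item $\sigma_{K_r}(k)=\left(\frac{r-1}{2(r-2)}+o(1)\right)\log k$.
\end{enumerate}
\end{corollary}

Part $(1)$ is the odd analogue of the bound in \cite{HJYY}. The upper bound in part $(2)$ uses Brada\v{c}'s theorem on off-diagonal Ramsey numbers \cite{Br}.

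\subsection{Ideas and organization}

Liu and Montgomery \cite{LM} cover all but a sparse part of a graph by bipartite subgraphs with flexible path lengths, which we call \emph{patches}. They then use an odd cycle of patches to produce one interval of odd cycle lengths. To prove Theorem~\ref{thm:local}, we take their patches as a black box and study all scales of the graph. The key step (Lemma~\ref{lem:scale}) concerns a range of scales, of any width, that contains no long interval of odd cycle lengths. We show that the chromatic number of balls grows by only a constant factor across such a range. The bound on $\sigma(G)$ leaves few other scales, and each of them costs a polylogarithmic factor.

For Theorem~\ref{thm:gap}, suppose that $G$ has no cycle of length $k$. Theorem~\ref{thm:local} supplies small dense pieces, which we merge into \emph{cells} with fewer than $k$ vertices. A cycle through many cells would give either a cycle of length $k$ or a second long interval of lengths. Hence the cells are arranged in a nearly tree-like way, and this allows us to color $G$ with $k-1$ colors. The idea of gaining a new scale from a cycle through many dense pieces also appears in \cite{MMPS}.

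Section~\ref{sec:prelim} collects our tools and derives Theorems~\ref{thm:exact} and~\ref{thm:gap} and Corollary~\ref{cor:H} from Theorem~\ref{thm:local} and two lemmas. These lemmas are proved in Section~\ref{sec:lemmas}. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}, independently of the two lemmas. We end with some open problems.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, $|G|$ is the number of vertices of $G$, and $\log$ is the natural logarithm. We omit floors and ceilings when they are inessential. Comparison with an integral shows that, for $1\le x\le y$,
\begin{equation}\label{eq:sum}
\sum_{\ell\in[x,y],\ \ell\text{ odd}}\frac1\ell\ge\frac12\log\frac{y}{3x}.
\end{equation}
We use the following standard facts without comment. The chromatic number is subadditive under vertex partitions and submultiplicative under edge partitions. Every graph has a block with the same chromatic number. If the vertices of $G$ are split into layers so that every edge lies within a layer or between consecutive layers, then some layer induces a graph with chromatic number at least $\chi(G)/2$.

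\subsection{Connectivity and path lengths}

We need four known results.

\begin{theorem}[\cite{Ma}]\label{thm:mader}
Every graph with average degree at least $4b$ has a $b$-connected subgraph.
\end{theorem}

\begin{theorem}[\cite{PTT}]\label{thm:PTT}
Every graph $G$ with $\chi(G)\ge9$ has a $3$-connected subgraph with chromatic number at least $\chi(G)-2$.
\end{theorem}

\begin{theorem}[\cite{CE}]\label{thm:CE}
In an $(\alpha+1)$-connected graph with independence number at most $\alpha$, any two distinct vertices are the ends of a Hamilton path.
\end{theorem}

\begin{lemma}[\cite{Ve}; see also \cite{BS}]\label{lem:theta}
Let $\Theta$ consist of a cycle and one chord, and let $(A,B)$ be a partition of $V(\Theta)$ into nonempty sets. Unless $\Theta$ is bipartite with classes $A$ and $B$, it contains paths of every length from $1$ to $|\Theta|-1$ with one end in $A$ and the other in $B$.
\end{lemma}

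If a graph has independence number at most $\alpha$, then each of its paths on $2\alpha+1$ vertices has a chord. In particular, its shortest paths have at most $2\alpha$ vertices.

\begin{lemma}\label{lem:paths}
Let $F$ be a $6\alpha$-connected graph with independence number at most $\alpha$. Then any two distinct vertices $u,v$ are joined by paths of every length in $[4\alpha,|F|-1]$. Consequently, $F$ has cycles of every length in $[4\alpha+1,|F|]$.
\end{lemma}

\begin{proof}
Set $u_0=u$. For $i=1,\dots,2\alpha$, the vertex $u_{i-1}$ has more than $\alpha$ neighbors other than $v$ and the vertices chosen so far, so we can choose an edge $u_iw_i$ among them. The resulting chain of triangles contains $(u_0,u_{2\alpha})$-paths of every length in $[2\alpha,4\alpha]$.

Delete the $4\alpha$ vertices of the chain other than $u_{2\alpha}$. By Theorem~\ref{thm:CE}, the remaining graph has a $(u_{2\alpha},v)$-path of length $|F|-4\alpha-1$. Using chords, we can repeatedly shorten this path, by less than $2\alpha$ each time, until its length is less than $2\alpha$. Combining these paths with those in the chain gives all the required lengths.
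\end{proof}

\subsection{Local chromatic parameters}

For a graph $G$, let
\begin{itemize}
\item $\varphi_G(n)$ be the largest chromatic number of a subgraph with at most $n$ vertices,
\item $\beta_G(r)$ be the largest chromatic number of a subgraph induced by a ball of radius $r$, and
\item $\psi_G(c)$ be the largest chromatic number of a subgraph with no cycle longer than $c$.
\end{itemize}
These functions are nondecreasing, and they do not increase when we pass to a subgraph. We drop the subscript when $G$ is clear. The next three lemmas compare them. The first is the usual ball-growing argument; see \cite{KST}.

\begin{lemma}\label{lem:ball}
For all sufficiently large $n$ and every graph,
\[
\varphi(n)\le2\log n\cdot\beta(3\log n)\qquad\text{and}\qquad\varphi(n)\le3\beta(\sqrt n).
\]
\end{lemma}

\begin{proof}
It suffices to show that $\varphi(n)\le t\beta(r)$ for positive integers $r,t$ with $n(\log n/r)^t<1$. Let $F$ be a subgraph with at most $n$ vertices, and let $B_i$ be the ball of radius $i$ around some vertex in $F$. For some $i<r$ we have $|B_{i+1}|\le n^{1/r}|B_i|$. Select $B_i$, delete $B_{i+1}$, and repeat until no vertices remain. There are no edges between the selected sets, so their union is $\beta(r)$-colorable. It misses at most $(1-n^{-1/r})|F|\le|F|\log n/r$ vertices. Repeating this on the uncolored vertices, we color $F$ in $t$ rounds.
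\end{proof}

The second lemma uses the breadth-first search method of \cite{Ve,SV1,KSV}.

\begin{lemma}\label{lem:layer}
If $r\ge1$ and some integer in $[2r+2,M]$ is not in $\cC(G)$, then $\beta(r)\le22\psi(2M)$.
\end{lemma}

\begin{proof}
There are a vertex $v$ and an integer $i\le r$ such that the set $S$ of vertices at distance exactly $i$ from $v$ satisfies $\chi(G[S])\ge\beta(r)/2$. Let $T$ be a breadth-first search tree rooted at $v$.

We claim that no cycle of length at least $M$ in $G[S]$ has a chord. Suppose that $\Theta$ is such a cycle together with one chord. Given $X\subseteq V(\Theta)$ with $|X|\ge2$, consider the minimal subtree of $T$ containing $X$. Let $h\le r$ be its height, and let $A$ be the part of $X$ in one of the branches at its root. Every vertex of $A$ is joined to every vertex of $X\setminus A$ by a path of length $2h$ in $T$ whose interior avoids $S$.

First take $X=V(\Theta)$. By Lemma~\ref{lem:theta}, $\Theta$ has paths of all odd lengths less than $|\Theta|$ between $A$ and $X\setminus A$; in the exceptional case of that lemma this is immediate. If $\Theta$ is not bipartite, it also has such paths of all positive even lengths less than $|\Theta|$. If $\Theta$ is bipartite, take $X$ to be one of its classes instead. Then Lemma~\ref{lem:theta} applies to $(A,V(\Theta)\setminus A)$, and the paths of even length it gives join $A$ to $X\setminus A$. Closing all these paths through $T$, we obtain cycles of every length in $[2r+2,M]$. This contradiction proves the claim.

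Let $B$ be a block of $G[S]$ with the same chromatic number. If $B$ has no cycle longer than $2M$, or if $\chi(B)\le11$, we are done. Otherwise let $C$ be a cycle in $B$ longer than $2M$. It has no chord, so $\chi(B-V(C))\ge9$, and $B-V(C)$ has a $3$-connected subgraph $F$ by Theorem~\ref{thm:PTT}. Take two disjoint paths from $V(F)$ to $V(C)$ in $B$, starting at $u$ and $u'$. Let $w,w'$ be distinct neighbors of $u$ in $F-u'$. As $F-u$ is $2$-connected, it has a $(w',u')$-path through $w$. Together with $uw'$, the two disjoint paths and the longer arc of $C$, this forms a cycle of length greater than $M$ with the chord $uw$, contrary to the claim.
\end{proof}

The third lemma adapts an argument of Mohar, Reed and Wood \cite{MRW}.

\begin{lemma}\label{lem:halve}
For $c>c'\ge2$ we have $\psi(c)\le\psi(c')+9\lceil\log_2(c/c')\rceil\varphi(c)$. In particular, $\psi(c)\le16\log c\cdot\varphi(c)$ for $c\ge3$.
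\end{lemma}

\begin{proof}
It suffices to prove that $\psi(c)\le\psi(c/2)+\varphi(c)+8$; the last statement then follows from $\psi(2)\le2$. We may assume that $\psi(c)\ge9$. By Theorem~\ref{thm:PTT}, there is a $3$-connected subgraph $F$ with no cycle longer than $c$ and $\chi(F)\ge\psi(c)-2$. Let $C$ be a longest cycle in $F$, and let $C'$ be any cycle in $F-V(C)$. There are three disjoint paths between $C$ and $C'$. For each pair of them, form a cycle using the arcs of $C$ and $C'$ that contain the ends of the third path. These three cycles have total length at least $2|C|+2|C'|$, so $|C'|\le|C|/2$. Hence $\chi(F)\le\varphi(c)+\psi(c/2)$.
\end{proof}

\subsection{Main tools and overview}

The next definition records what we shall know about a counterexample to Theorem~\ref{thm:gap}.

\begin{definition}
A graph $G$ is \emph{$(k,\eta)$-tame} if the following hold.
\begin{enumerate}[label=(\textbf{A\arabic*})]
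\item\label{A1} $G$ has no cycle of length $k$.
\item\label{A2} Every subgraph $G'$ with $\chi(G')\ge k/2000$ satisfies $\varphi_{G'}(2k)\ge k^{1-\eta}$.
\item\label{A3} There are no $x,y\ge1$ with $y\ge k$ and $y/x\ge k^{1-7\eta}$ such that $\cC(G)$ contains every integer in $[x,y]$.
\end{enumerate}
\end{definition}

Lemma~\ref{lem:partition} gives the structure of a tame graph, and Lemma~\ref{lem:color} turns this structure into a coloring.

\begin{lemma}\label{lem:partition}
Let $0<\eta\le1/100$, let $k$ be sufficiently large in terms of $\eta$, and let $G$ be $(k,\eta)$-tame. Then $V(G)$ can be partitioned into sets $R,D_1,\dots,D_n$, possibly empty, such that the following hold.
\begin{enumerate}[label=\textup{(\textbf{B\arabic*})}]
\item\label{B1} $\chi(G[R])<k/2000$.
\item\label{B2} $|D_i|<k$ for each $i$.
\item\label{B3} For each $i$, at most $\sqrt k$ vertices of $\bigcup_{j>i}D_j$ have a neighbor in $D_i$.
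\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:color}
Let $0<\eta\le1/100$ and let $k$ be sufficiently large in terms of $\eta$. If a $(k,\eta)$-tame graph $G$ has a partition satisfying \ref{B1}--\ref{B3}, then $\chi(G)\le k-1$.
\end{lemma}

Assuming these lemmas and Theorem~\ref{thm:local}, we now prove the other results.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We may assume that $\eps\le1/2$. Put $\eta=\eps/100$ and $N=\lceil k^{2-2\eps}\rceil$. Let $\ell\ge3$ be the least integer not in $\cC(G)$, and suppose that $\ell\le k$. By Theorem~\ref{thm:local}, uniformly over all subgraphs $G'$ of $G$,
\begin{equation}\label{eq:first}
\chi(G')\le k^{o(1)}\varphi_{G'}(N).
\end{equation}

We first bound $\ell$ from below, using an argument of Wigderson \cite{Wi}. The neighborhood of a vertex contains no path on $\ell-1$ vertices, so it is $\ell$-colorable. In a subgraph with at most $N$ vertices, repeatedly delete the neighborhood of a vertex of degree at least $\sqrt{\ell N}$. There are at most $\sqrt{N/\ell}$ deletions, and the remaining graph has maximum degree less than $\sqrt{\ell N}$. Thus $\varphi_G(N)\le2\sqrt{\ell N}+1$. Now \eqref{eq:first} gives $\ell\ge k^{2\eps-o(1)}$, and in particular $\ell\ge6\log N+2$.

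We can therefore apply Lemma~\ref{lem:layer} with $r=3\log N$ and $M=\ell$. Together with Lemmas~\ref{lem:ball} and~\ref{lem:halve}, it improves \eqref{eq:first} to
\[
\chi(G')\le k^{o(1)}\beta_{G'}(3\log N)\le k^{o(1)}\psi_{G'}(2\ell)\le k^{o(1)}\varphi_{G'}(2\ell).
\]
Taking $G'=G$ shows that $\ell\ge k^{1-o(1)}$. Hence \ref{A1} and \ref{A2} hold with $\ell$ in place of $k$.

Suppose that $\cC(G)$ contains every integer in $[x,y]$, where $y\ge\ell$ and $y/x\ge\ell^{1-7\eta}$. Then $x>\ell$, so this interval is disjoint from $[3,\ell-1]$. By \eqref{eq:sum},
\[
\sigma(G)\ge\frac12\log\frac{\ell-1}9+\frac12\log\frac{\ell^{1-7\eta}}3>(1-\eps)\log k,
\]
a contradiction. So $G$ is $(\ell,\eta)$-tame. Lemmas~\ref{lem:partition} and~\ref{lem:color} now give $\chi(G)\le\ell-1<k$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $G$ has cycles of all lengths from $3$ to $k$, then both bounds hold. Otherwise Theorem~\ref{thm:gap} gives $\sigma(G)>\frac34\log k>\sigma(K_k)$. Moreover, $G$ has a subgraph with minimum degree at least $k-1$. By \cite[Theorem~1.1]{LM}, $\cC(G)$ then contains every even integer in $[\log^8L,L]$ for some $L\ge k^{1-o(1)}$. So $\sum_{\ell\in\cC(G)}1/\ell\ge(\frac54-o(1))\log k$, and both bounds hold strictly.

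If equality holds in either bound, then $G$ therefore has no odd cycle longer than $k$. Let $F$ be a $k$-critical subgraph of $G$. It is $2$-connected and non-bipartite, with minimum degree at least $k-1$. Voss and Zuluaga \cite{VZ} proved that such a graph has an odd cycle of length at least $2k-3$ if $|F|\ge2k-2$. So $|F|<2k-2$, and the minimum degree of $F$ exceeds $|F|/2$. By Bondy's theorem \cite{Bo}, $F$ has cycles of all lengths from $3$ to $|F|$, whence $|F|\le k+1$. The complement of $F$ is then a matching, and $\chi(F)=k$ forces $K_k\subseteq F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
The upper bound holds because $\sigma(G)\le\frac12\log|G|$. Erd\H{o}s's construction of graphs with large girth \cite{E59} gives $n_H(k)\le k^{O(1)}$. Let $G$ be $H$-free with $\chi(G)\ge k$ and $\sigma(G)\le\frac12\log n_H(k)$. Put $N=\lceil e^{2\sigma(G)}\rceil$. Then $N\le k^{O(1)}$, and $N\to\infty$ with $k$ by Theorem~\ref{thm:LM}. By Theorem~\ref{thm:local}, after deleting one more vertex, $G$ has a subgraph with at most $e^{2\sigma(G)}$ vertices and chromatic number at least $k^{1-o(1)}$. This proves the lower bound.

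An $n$-vertex $K_{s,t}$-free graph has $O(n^{2-1/s})$ edges \cite{KoST}. Applying this to a subgraph with minimum degree at least $k-1$ gives $n_{K_{s,t}}(k)=\Omega(k^{s/(s-1)})$, which proves $(1)$.

Every $n$-vertex $K_r$-free graph has an independent set of size $\Omega(n^{1/(r-1)})$ \cite{ES}. Removing such sets repeatedly shows that its chromatic number is $O(n^{(r-2)/(r-1)})$. Conversely, Brada\v{c} \cite{Br} constructed $K_r$-free graphs with $m^{r-1-o(1)}$ vertices and independence number less than $m$. Thus $n_{K_r}(k)=k^{(r-1)/(r-2)+o(1)}$, which proves $(2)$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:partition} and~\ref{lem:color}}\label{sec:lemmas}

Throughout this section, $0<\eta\le1/100$, the integer $k$ is large, and $G$ is $(k,\eta)$-tame.

\subsection{Seeds and cells}

We use the parameters
\[
a=k^{2\eta},\quad b=k^{1-2\eta},\quad J=4k^{2\eta},\quad\alpha=2Ja=8k^{4\eta},\quad w=k^{1/10},\quad\kappa=k^{1/4}.
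\]

\begin{definition}[Seed]
A \emph{seed} is a set $F\subseteq V(G)$ such that $G[F]$ is $b$-connected and has independence number at most $a$.
\end{definition}

\begin{claim}\label{cl:seed}
Every $X\subseteq V(G)$ with $\chi(G[X])\ge k/2000$ contains a seed.
\end{claim}

\begin{proof}
By \ref{A2}, some subset of $X$ with at most $2k$ vertices induces a graph with chromatic number at least $k^{1-\eta}$. Repeatedly delete independent sets of size greater than $a$ from it. There are at most $2k/a=2b$ deletions. The remaining graph has independence number at most $a$ and chromatic number at least $k^{1-\eta}-2b\ge4b+1$. It has a subgraph with minimum degree at least $4b$, so Theorem~\ref{thm:mader} gives a seed.
\end{proof}

Fix a maximal family $\cF$ of seeds in which any two members share at most $\sqrt k$ vertices.

\begin{definition}[Link and cell]
A \emph{link} from a vertex set $Q$ to a vertex set $Q'$ is a pair $(x,y)\in Q\times Q'$ with $x=y$ or $xy\in E(G)$. Links are \emph{disjoint} if they share no vertex. Begin with the partition of $\cF$ into singletons. While there are $\kappa$ disjoint links between the unions of two classes, merge these two classes. The unions of the final classes are the \emph{cells}.
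\end{definition}

Thus distinct cells have fewer than $\kappa$ disjoint links between them. In particular, they share fewer than $\kappa$ vertices.

\begin{claim}\label{cl:cell}
Every cell has fewer than $k$ vertices and induces a $\kappa$-connected graph with independence number at most $\alpha$.
\end{claim}

\begin{proof}
We show by induction that each class arising in the process has fewer than $J$ seeds and that its union has the stated properties. Consider a class that is a singleton or has just been formed by a merge, and let $Q$ be its union. The class has fewer than $2J$ seeds, so $G[Q]$ has independence number at most $\alpha$. Also $G[Q]$ is $\kappa$-connected. In the case of a merge, this is because deleting fewer than $\kappa$ vertices leaves both parts connected and leaves some link intact. As $\kappa\ge6\alpha$, Lemma~\ref{lem:paths} and \ref{A1} give $|Q|<k$. Finally, any $J$ members of $\cF$ cover at least $Jb-J^2\sqrt k\ge2k$ vertices, so the class has fewer than $J$ seeds.
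\end{proof}

\subsection{Proof of Lemma~\ref{lem:partition}}

The main step is to find a cell that is only weakly attached to the others.

\begin{claim}\label{cl:leaf}
Every nonempty family $\cQ$ of cells has a member $Q$ for which there are no $2w\kappa$ pairwise disjoint links from $Q$ to other members of $\cQ$.
\end{claim}

\begin{proof}
Suppose not. We build a long walk through the cells, close part of it into a cycle, and vary the length of this cycle inside seeds.

\medskip\noindent\emph{The walk.}
We choose cells $Q_1,Q_2,\ldots\in\cQ$, vertices $y_i\in Q_i$, and $(y_i,y_{i+1})$-paths $S_i$, called \emph{segments}. Choose $Q_1$ and $y_1$ arbitrarily. Given $Q_i$ and $y_i$, let $U$ consist of $y_i$ and the vertices of the previous $w$ segments, or of all previous segments if $i\le w$. Every segment will have at most $3\alpha$ vertices, so $|U|\le3w\alpha+1<\kappa$.

Consider $2w\kappa$ disjoint links from $Q_i$ to other members of $\cQ$. Fewer than $\kappa$ of them meet $U$, and at most $w\kappa$ lead to the previous $w$ cells. Choose one of the others, say $(x,y_{i+1})$, and let $Q_{i+1}$ be the cell to which it leads. Let $F_i\subseteq Q_i$ be a seed containing $y_i$, and let $z$ be a neighbor of $y_i$ in $F_i\setminus(U\cup\{y_{i+1}\})$. Put $X_i=Q_i\cup\{y_{i+1}\}$. By Claim~\ref{cl:cell}, $G[X_i\setminus U]$ is connected and has independence number at most $\alpha+1$. Let $S_i$ consist of the edge $e_i=y_iz$ followed by a shortest $(z,y_{i+1})$-path in this graph. Then $|S_i|\le2\alpha+3\le3\alpha$ and $V(S_i)\subseteq X_i$.

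\medskip\noindent\emph{The cycle.}
Let $q$ be the least index such that $X_q$ meets $X_h$ for some $h<q-w$. The segments $S_{h+1},\dots,S_{q-1}$, of which there are at least $w$, form a path $P$ from $y_{h+1}\in X_h$ to $y_q\in X_q$. Indeed, segments whose indices differ by at most $w$ meet only in the common ends of consecutive segments. All other pairs are disjoint by the minimality of $q$.

The graph $G[X_h\cup X_q]$ is connected and has independence number at most $2\alpha+2$. So it has a $(y_{h+1},y_q)$-path $P'$ with at most $5\alpha$ vertices. The vertices of $P'$ cut $P$ into at most $5\alpha$ subpaths, and at most $5\alpha$ segments are cut. Hence one of these subpaths contains exactly $j$ whole segments, for some
\[
j\ge\frac{w-5\alpha}{5\alpha}\ge\frac w{6\alpha}.
\]
Let $I$ be the set of indices of these segments. The subpath lies within $j+2$ segments, and its interior avoids $P'$. Closing it along $P'$ gives a cycle $C$ of length at most $3\alpha(j+2)+5\alpha\le4j\alpha$.

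\medskip\noindent\emph{Varying the length.}
For $i\in I$, obtain $F_i'$ from $F_i$ by deleting the vertices of $C$ and of the seeds $F_{i'}$ with $i'\in I\setminus\{i\}$, but keeping the two ends of $e_i$. For $h<i'<q$, the set $F_i$ can meet $X_{i'}$ only if $|i-i'|\le w$. If also $i'\ne i$, then $Q_i$ and $Q_{i'}$ are distinct cells, so $|F_i\cap F_{i'}|<\kappa$. Thus we delete at most
\[
2w\kappa+3\alpha(2w+1)+5\alpha\le b/2
\]
vertices, and $G[F_i']$ is $(b/2)$-connected. By Lemma~\ref{lem:paths}, it has paths of every length in $[4a,b/2]$ between the ends of $e_i$.

We may replace the edges $e_i$, $i\in I$, by such paths independently. Since $4a\le\alpha$, this gives cycles of every length in $[5j\alpha,jb/2]$. But
\[
\frac{jb}2\ge\frac{wb}{12\alpha}=\frac{k^{11/10-6\eta}}{96}\ge k
\qquad\text{and}\qquad
\frac{jb/2}{5j\alpha}=\frac{k^{1-6\eta}}{80}\ge k^{1-7\eta},
\]
contradicting \ref{A3}.
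\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Apply Claim~\ref{cl:leaf} repeatedly, removing the chosen cell each time, to order the cells as $Q_1,\dots,Q_n$. Let $Y_i$ be the vertex set of a maximal family of disjoint links from $Q_i$ to later cells. Then $|Y_i|\le4w\kappa\le\sqrt k$, and $Y_i$ meets every link from $Q_i$ to a later cell. Put
\[
D_i=Q_i\setminus Y_i\qquad\text{and}\qquad R=V(G)\setminus\bigcup_iD_i .
\]
The set $D_i$ is disjoint from all later cells, and its neighbors in later cells lie in $Y_i$. So we have a partition satisfying \ref{B3}, and \ref{B2} follows from Claim~\ref{cl:cell}.

Since $R\cap Q_i\subseteq Y_i$ for each $i$, the set $R$ meets each member of $\cF$ in at most $\sqrt k$ vertices. By the maximality of $\cF$, it contains no seed. Claim~\ref{cl:seed} now gives \ref{B1}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:color}}

We shall color $R$ from a small set of reserved colors, and then color $D_n,\dots,D_1$ in turn. The difficulty is that a nearly complete part may need all $k-1$ colors, including the reserved ones. We prepare a place for each reserved color in every such part before we color $R$.

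Let $Y_i$ now denote the set of vertices of $\bigcup_{j>i}D_j$ with a neighbor in $D_i$, so that $|Y_i|\le\sqrt k$. From $G[D_i]$, repeatedly delete a vertex of degree less than $0.9k$. Let $L_i$ be the remaining set, and call it a \emph{core} if it is nonempty. The cores are disjoint from each other and from $R$.

By \ref{B2}, a core $L$ satisfies $0.9k<|L|<k$, and $G[L]$ has independence number at most $0.1k$. Any two of its vertices have more than $0.8k$ common neighbors in $L$. A greedy construction therefore joins any two distinct vertices of $L$ by paths in $G[L]$ of every length in $[2,0.7k]$.

A \emph{cherry} of $L$ is a path $xzx'$ with $x,x'\in L$ and $z\notin L$. For each core $L$, fix a maximal family of vertex-disjoint cherries, and let $W_L$ be the set of their middle vertices.

\begin{claim}\label{cl:cherry}
Every core $L$ satisfies $|L|+|W_L|\le k-1$.
\end{claim}

\begin{proof}
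Otherwise take $t=k-|L|$ of the cherries, where $1\le t<0.1k$. Join them into one path using $t-1$ further vertices of $L$. This path uses fewer than $0.3k$ vertices of $L$. After its interior is deleted from $L$, any two remaining vertices still have at least $0.5k$ common neighbors. By Theorem~\ref{thm:CE}, the remaining graph has a Hamilton path between the two ends of our path. This gives a cycle of length $|L|+t=k$, contrary to \ref{A1}.
\end{proof}

A \emph{port} of a core $L=L_i$ is a vertex of $L$ that lies on none of its chosen cherries and has no neighbor in $Y_i\setminus W_L$. By the maximality of the family, each vertex outside $L\cup W_L$ has at most one neighbor in $L$ that is not on a chosen cherry. Hence $L$ has at least $0.9k-0.2k-\sqrt k\ge0.6k$ ports.

A vertex $r\in R$ is \emph{attached} to a port $x$ of $L$ if $rx\in E(G)$ and $r\notin W_L$. Thus $r$ is attached to at most one port of each core. A \emph{bridge} is a path $xrx'$ in which $r\in R$ is attached to ports $x$ and $x'$ of different cores.

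\begin{claim}\label{cl:bridge}
Every nonempty family of cores has a member $L$ for which there are no four vertex-disjoint bridges from $L$ to other members of the family.
\end{claim}

\begin{proof}
Call a cycle a \emph{ring} if, for some $j\ge2$, it meets each of $j$ cores in a single subpath with distinct ends, and it has at most $2j+4$ edges outside these subpaths. Varying the subpaths of a ring would give cycles of every length in $[6j,0.7kj]$, contrary to \ref{A3}. So there is no ring. In particular, no two cores are joined by two disjoint bridges.

Suppose that the claim fails for some family. We choose cores $M_1,M_2,\dots$ in the family and bridges $x_ir_ix'_{i+1}$ from $M_i$ to $M_{i+1}$. For $i\ge2$, consider four disjoint bridges leaving $M_i$. At most one uses $x_i'$, at most one uses $r_{i-1}$, and at most one leads to $M_{i-1}$. So we can ensure that
\[
x_i\ne x_i',\qquad r_i\ne r_{i-1},\qquad M_{i+1}\ne M_{i-1}.
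\]
Consider the first repeated term of the sequence $M_1,r_1,M_2,r_2,\dots$. It has the form $r_i=r_h$ or $M_{i+1}=M_h$, with $h\le i-2$ in either case. Follow the bridges between the two occurrences, and cross each of $M_{h+1},\dots,M_i$ by a path. In the second case, also cross $M_h$ by a path of length $0$ or $2$. The result is a ring with $j=i-h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Put $m=\lfloor k/2000\rfloor$. Among the colors $1,\dots,k-1$, declare $11m\le0.01k$ colors \emph{reserved}, and split them into $m$ groups of $11$.

\medskip\noindent\emph{Choosing places for the reserved colors.}
By Claim~\ref{cl:bridge}, we can order the cores so that each core $L$ has a set $Z_L$ of at most $9$ vertices meeting every bridge from $L$ to a later core. This order is used only in the present step. At most $9$ ports of $L$ lie in $Z_L$ or have a vertex of $Z_L$ attached to them. Among the other ports, choose a distinct \emph{special} port $x_L(\gamma)$ for each reserved color $\gamma$.

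Each $r\in R$ is attached to at most $10$ special ports. Indeed, let $x$ be the one in the earliest core $L$. Then neither $x$ nor $r$ lies in $Z_L$, so all the others lie in $Z_L$.

\medskip\noindent\emph{Coloring $R$.}
By \ref{B1}, we can split $R$ into $m$ independent sets and assign one group of reserved colors to each. Give each $r\in R$ a color $\gamma$ from its group such that $r$ is attached to no port of the form $x_L(\gamma)$. At most $10$ of the $11$ colors are excluded, so this is possible.

\medskip\noindent\emph{Coloring the sets $D_i$.}
We now color $D_n,\dots,D_1$ in this order. When we reach $D_i$, its colored neighbors lie in $R\cup Y_i$. Suppose that $L=L_i$ is nonempty, and let $\Gamma$ be the set of colors not yet used on $W_L$. By Claim~\ref{cl:cherry}, $|\Gamma|\ge|L|$. We give the vertices of $L$ distinct colors from $\Gamma$, so no conflict arises within $L$ or with $W_L$. We proceed in three steps.
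\begin{enumerate}[label=(\roman*)]
\item Give each reserved color $\gamma\in\Gamma$ to $x_L(\gamma)$. Every colored neighbor of this port outside $L\cup W_L$ lies in $R$ and is attached to it, so it does not have color $\gamma$.
\item Give the non-reserved colors of $\Gamma$ that appear on $Y_i$ to distinct ports that are not special. There are at most $\sqrt k$ such colors, so there are enough ports. The colored neighbors of these ports outside $L\cup W_L$ lie in $R$ and have reserved colors.
\item Give the remaining vertices of $L$ distinct remaining colors of $\Gamma$. None of these colors appears on $R\cup Y_i$.
\end{enumerate}
Finally, color $D_i\setminus L_i$ greedily, in the reverse of the order in which its vertices were deleted. Each vertex sees at most $0.9k+0.01k+\sqrt k<k-1$ colors. This completes a proper coloring of $G$ with $k-1$ colors.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

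\subsection{Patches}

\begin{definition}[Patch]
Let $\ell$ be a positive integer and let $\rho\ge16$. An \emph{$(\ell,\rho)$-patch} is a connected bipartite graph with at least two vertices in which any two distinct vertices are joined by paths of every length in $[\ell,\rho\ell]$ that has the same parity as their distance.
\end{definition}

An $(\ell,\rho)$-patch has diameter at most $2\ell$. A path between two vertices of a block stays in that block, so every block of an $(\ell,\rho)$-patch is a $2$-connected $(\ell,\rho)$-patch.

We obtain patches from the following combination of Corollary~2.5 and Theorem~2.7 in \cite{LM}, which is proved there using sublinear expanders. Here $\mathrm{T}K_q^{(2)}$ is the graph obtained from $K_q$ by subdividing every edge once.

\begin{theorem}[\cite{LM}]\label{thm:patch}
For all sufficiently large $d$, every graph with average degree at least $8d$ contains either $\mathrm{T}K^{(2)}_{d/2}$ or a connected bipartite subgraph $F$ on $n\ge d$ vertices with the following property. Any two distinct vertices of $F$ are joined in $F$ by paths of every length in $[\log^7n,n/\log^{12}n]$ that has the same parity as their distance in $F$.
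\end{theorem}

In $\mathrm{T}K^{(2)}_q$, any two distinct vertices are joined by paths of every length in $[6,2q-6]$ of the appropriate parity. To see this, extend the two vertices by at most one edge each to distinct branch vertices. Then join these along a path of $K_q$ of any length between $2$ and $q-3$, avoiding the at most two other branch vertices adjacent to the given vertices.

The next lemma is a version of the parity argument in \cite[Section~5]{LM}. We include a proof because we need an upper bound on the position of the interval.

\begin{lemma}\label{lem:ring}
Let $\cF$ be a family of subgraphs of a graph, where each $F\in\cF$ is an $(\ell_F,\rho)$-patch. Suppose that the union of $\cF$ is not bipartite. Then, for some positive even integer $x\le2\sum_{F\in\cF}\ell_F$, this union has cycles of every odd length in $[x,\rho x/8]$.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_j$ be a minimal subfamily with non-bipartite union. Write $\ell_i=\ell_{F_i}$ and $\Sigma=\sum_i\ell_i$. We show that $x=2\Sigma$ works.

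Suppose first that $j\le3$, and that $\ell_1$ is largest. The union of the other patches is bipartite, and it has a component $U$ such that $F_1\cup U$ is not bipartite. So two vertices of $F_1\cap U$ have distances of different parities in $F_1$ and in $U$. Take a shortest path between them in $U$, which has length at most $2(\Sigma-\ell_1)$, and cut it at the vertices of $F_1$. The length of some piece differs in parity from the distance between its ends in $F_1$. Closing this piece inside $F_1$ gives every odd length in $[2\Sigma,\rho\ell_1]$, and $\rho\ell_1\ge\rho\Sigma/3$.

Now suppose that $j\ge4$. Fix a $2$-coloring of each $F_i$. Any two of the patches have bipartite union, so their colorings either agree on their whole intersection or disagree on their whole intersection. In the intersection graph of the patches, call an edge \emph{negative} in the second case. A subfamily has bipartite union precisely when the colorings can be switched to agree everywhere. Equivalently, every cycle in its intersection graph has an even number of negative edges. A shortest cycle with an odd number of negative edges is induced. By minimality, the intersection graph is therefore a cycle $F_1F_2\cdots F_j$ with an odd number of negative edges.

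This cycle is $3$-colorable, so it has a maximal independent set $I$ with $\sum_{i\in I}\ell_i\ge\Sigma/3$. As $j\ge4$, we have $|I|\ge2$. Join each two cyclically consecutive patches of $I$ by a shortest path between them in the union of the intervening patches. These \emph{connectors} are pairwise disjoint, and their interiors avoid the patches of $I$. Each patch of $I$ contains two ends of connectors. These ends are distinct, since they lie in its two neighboring patches, which are disjoint.

Joining these two ends by any path inside each patch of $I$ produces a cycle. The cycle is odd. To see this, assume that $1\in I$, and switch the colorings so that $F_jF_1$ is the only negative edge. The cycle then consists of a path in $F_1$ and a path in $F_2\cup\dots\cup F_j$, whose colorings agree at one common end and disagree at the other.

The connectors have total length at most $2\sum_{i\notin I}\ell_i$. The path in $F_i$ can be varied in steps of $2$, from a length at most $2\ell_i$ to a length at least $\rho\ell_i-2$. Hence we obtain every odd length in $[2\Sigma,(\rho-2)\Sigma/3]$, and $(\rho-2)\Sigma/3\ge\rho\Sigma/4$.
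\end{proof}

For the rest of this section, $N$ is a large integer, and
\[
\rho=\exp\left(\sqrt{\log N\log\log N}\right),\qquad\lambda=\lceil(3\log N)^7\rceil,\qquad d=\rho^2 .
\]
A \emph{small patch} is a $2$-connected $(\lambda,\rho)$-patch with at most $N^3$ vertices. A \emph{large patch} is an $(\ell,N^2)$-patch for some $\ell$.

\begin{lemma}\label{lem:cover}
If $\sigma(G)\le\frac12\log N$, then $G$ has a spanning subgraph $G'$ such that $\chi(G)\le16d\,\chi(G')$ and every edge of $G'$ lies in a small patch contained in $G'$.
\end{lemma}

\begin{proof}
We first show that every graph with average degree at least $8d$ contains a small or a large patch. Apply Theorem~\ref{thm:patch}, and note that $\rho\lambda\le d/\log^{12}d$. The graph $\mathrm{T}K^{(2)}_{d/2}$ is a small patch. In the other case, if $n\le N^3$, then $F$ is a $(\lambda,\rho)$-patch, and any block of $F$ is a small patch. If $n>N^3$, then $N^2\lceil\log^7n\rceil\le n/\log^{12}n$, so $F$ is a large patch.

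Let $G'$ consist of the edges of $G$ that lie in small patches. The union of the large patches in $G$ is bipartite, since otherwise Lemma~\ref{lem:ring} and \eqref{eq:sum} would give $\sigma(G)\ge\frac12\log(N^2/24)$. The edges in neither type of patch form a graph all of whose subgraphs have average degree less than $8d$. This graph is $8d$-colorable. Hence $\chi(G)\le2\cdot8d\cdot\chi(G')$.
\end{proof}

\subsection{Ranges of scales without long odd intervals}

Call a number $x\ge1$ \emph{full} in $G$ if $\cC(G)$ contains every odd integer in $[x,\rho x/20]$. The following lemma is the main step of the proof. Its constant does not depend on the ratio $c/\Lambda$.

\begin{lemma}\label{lem:scale}
Let $G$ be a graph in which every edge lies in a small patch, and let $c\ge\Lambda\ge N^3$ be integers. If no $x\in[\Lambda,15\lambda c]$ is full in $G$, then $\psi(c)\le4\beta(30\Lambda)$.
\end{lemma}

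\begin{proof}
Call an edge \emph{odd} if it lies on an odd cycle of length at most $\Lambda$ in $G$. Let $G_1$ be the union of the small patches that contain an odd edge, and let $G_0$ be the union of the other small patches. Every odd cycle of length at most $\Lambda$ lies in $G_1$, and $G_0$ has no odd edge.

Let $H$ be a subgraph of $G$ with no cycle longer than $c$. We first show that $H\cap G_0$ is bipartite. An odd cycle in it would be covered by at most $c$ small patches without odd edges. Lemma~\ref{lem:ring} would then give a full integer $x\le2\lambda c$ for which $G_0$ has an odd cycle of length $x+1$. As $G_0$ has no odd edge, $x\ge\Lambda$, a contradiction.

It remains to prove that $\chi(H\cap G_1)\le2\beta(30\Lambda)$. Suppose not. From now on, distances are measured in $G_1$. We shall construct a long chain of patches and close it with either parity.

\medskip\noindent\emph{Two distant vertices in one layer.}
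Let $B$ be a block of $H\cap G_1$ with the same chromatic number, and fix $v\in V(B)$. Any two vertices in a block of a subgraph of $H$ are joined within that block by a path of length at most $c$. So there is $i\le c$ such that the vertices of $B$ at distance exactly $i$ from $v$ induce a subgraph of $B$ with chromatic number greater than $\beta(30\Lambda)$. Let $D$ be a block of this subgraph with the same chromatic number. Then $D$ lies in no ball of radius $30\Lambda$ in $G$, so it has vertices $a,b$ at distance greater than $30\Lambda$. In particular, $i>15\Lambda$.

Let $P_a$ and $P_b$ be shortest paths in $G_1$ from $a$ and $b$ to $v$. Let $u^+,z,u^-$ be the vertices of $P_a$ at distances $5\Lambda,10\Lambda,15\Lambda$ from $a$. Define a walk $W$ from $u^+$ to $u^-$ as follows. It goes along $P_a$ to $a$, then along a shortest path in $D$ to $b$, then along $P_b$ to $v$, and finally along $P_a$ to $u^-$. Its length is at most $3c$.

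Every vertex of $W$ has distance at least $5\Lambda$ from $z$. For vertices on $P_a$ or in $D$, this follows by comparing distances from $v$. A vertex of $P_b$ within distance $5\Lambda$ of $z$ would have distance at least $i-15\Lambda$ from $v$. It would then be within distance $15\Lambda$ of both $a$ and $b$, which is impossible.

Cover the edges of $W$ by at most $3c$ small patches contained in $G_1$, and let $U$ be their union. Then $U$ is connected, and all its vertices have distance at least $5\Lambda-2\lambda\ge4\Lambda$ from $z$. Moving along $P_a$ from $z$ in the two directions, let $w^+$ and $w^-$ be the first vertices of $U$ that we meet. The subpath $P$ of $P_a$ between them has length between $8\Lambda$ and $10\Lambda$, and its interior avoids $U$.

\medskip\noindent\emph{Closing paths of both parities.}
Let $e$ be an edge of $P$ at $z$. It lies in a small patch $F$ that shares an edge with an odd cycle $Z$ of length at most $\Lambda$. The graph $S=F\cup Z\subseteq G_1$ is $2$-connected and has at most $2\Lambda$ vertices. It contains $z$, so it is disjoint from $U$.

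The first and last vertices of $S$ on $P$ are distinct, because $S$ contains $e$. By Menger's theorem, they are joined to $Z$ by two disjoint paths in $S$. Using the two arcs of $Z$, we can join them in $S$ by a path of either parity. Rerouting $P$ in this way gives $(w^+,w^-)$-paths of both parities. Each has length at most $12\Lambda$ and has its interior outside $U$.

\medskip\noindent\emph{The chain.}
Among the patches chosen to form $U$, take a shortest sequence $F_1,\dots,F_j$ such that $w^+\in V(F_1)$, $w^-\in V(F_j)$, and consecutive patches intersect. Nonconsecutive patches are then disjoint. We have $j\le3c$. Since $P$ is a shortest path in $G_1$, we also have $2\lambda j\ge8\Lambda$, and in particular $j\ge6$.

Select the patches with even index less than $j$; there are at least $j/3$ of them. Join $w^+$ to the first selected patch, each selected patch to the next, and the last one to $w^-$. Use for each connection a shortest path in the union of the intervening patches. As in Lemma~\ref{lem:ring}, these connectors are pairwise disjoint, their interiors avoid the selected patches, and each selected patch contains two distinct ends of connectors.

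By varying the paths inside the selected patches, we obtain $(w^+,w^-)$-paths in $U$ whose lengths increase in steps of $2$. The shortest has length at most $2\lambda j$, and the longest has length at least $(\rho\lambda-2)j/3\ge\rho\lambda j/4$. The two closing paths have different parities and lengths at most $12\Lambda\le3\lambda j$. Hence $G$ has cycles of every length in $[5\lambda j,\rho\lambda j/4]$. So $5\lambda j\in[\Lambda,15\lambda c]$ is full, a contradiction.
\end{proof}

\subsection{Descending through the scales}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $G'$ be given by Lemma~\ref{lem:cover}. In this proof, the functions $\varphi,\beta,\psi$ and the term ``full'' refer to $G'$. Put $\psi_i=\psi(N^i)$, so that $\psi_i=\chi(G')$ for all large $i$.

For $r\ge1$, \eqref{eq:sum} and the bound $\sigma(G')\le\frac12\log N$ show that some odd integer in $[2r+2,16Nr]$ is not a cycle length. By Lemma~\ref{lem:layer},
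\begin{equation}\label{eq:ball}
\beta(r)\le22\psi(32Nr).
\end{equation}

First we bound the cost of crossing any single scale. For $i\ge6$, Lemma~\ref{lem:ball} and \eqref{eq:ball} give
\[
\varphi(N^i)\le3\beta(N^{i/2})\le66\psi(32N^{i/2+1})\le66\psi_{i-1}.
\]
Lemma~\ref{lem:halve} then yields
\begin{equation}\label{eq:step}
\psi_i\le\log^2N\cdot\psi_{i-1}\qquad\text{for all }i\ge6 .
\end{equation}

Call an integer $i\ge6$ \emph{marked} if $[N^i,N^{i+1}]$ contains a full number, and let $s$ be the number of marked integers. Each marked $i$ gives an interval inside $[N^i,N^{i+2}]$ that contributes at least $\frac12\log(\rho/60)$ to $\sigma(G')$. These intervals are disjoint when $i$ ranges over one residue class modulo $3$. Hence
\begin{equation}\label{eq:marked}
s\le\frac{3\log N}{\log(\rho/60)}\le\frac{4\log N}{\log\rho}.
\end{equation}

Next we cross a whole range of unmarked scales. Suppose that $6\le h\le i$ and none of $h,\dots,i$ is marked. Since $15\lambda\le N$, we may apply Lemma~\ref{lem:scale} with $\Lambda=N^h$ and $c=N^i$. Together with \eqref{eq:ball}, this gives
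\begin{equation}\label{eq:jump}
\psi_i\le4\beta(30N^h)\le88\psi_{h+2}.
\end{equation}

If no integer up to $i$ is marked, then $\psi_i\le88\psi_8$, by \eqref{eq:jump} or by monotonicity. Otherwise let $g\le i$ be the largest marked integer. Then $\psi_i\le88\psi_{g+3}$, by \eqref{eq:jump} if $g<i$ and by monotonicity if $g=i$. Four applications of \eqref{eq:step} give
\[
\psi_i\le88\log^8N\cdot\psi_{g-1}\le\log^9N\cdot\psi_{g-1}.
\]
Induction on the number of marked integers, together with \eqref{eq:marked} and the choice of $\rho$, now shows that
\[
\chi(G')\le88(\log N)^{9s}\psi_8\le88\rho^{36}\psi_8 .
\]

It remains to bound $\psi_8$. Put $n=768N\log N$. Using Lemma~\ref{lem:halve}, Lemma~\ref{lem:ball}, \eqref{eq:ball} and Lemma~\ref{lem:halve} again, we obtain
\[
\psi_8\le O(\log N)\,\varphi(N^8)\le O(\log^2N)\,\beta(24\log N)\le O(\log^2N)\,\psi(n)\le O(\log^3N)\,\varphi(n).
\]
Splitting a vertex set into parts of size at most $N$ shows that $\varphi(n)\le O(\log N)\varphi(N)$. Altogether,
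\[
\chi(G)\le16\rho^2\chi(G')\le O(\rho^{38}\log^4N)\,\varphi(N)\le\rho^{40}\varphi_G(N),
\]
as required.
\end{proof}

\section{Concluding remarks}

We have shown that $K_k$ minimizes $\sigma(G)$ among graphs with chromatic number at least $k$, provided that $k$ is large. Some restriction on $k$ is necessary, since a long odd cycle is a counterexample for $k=3$. We do not know whether the statement holds for every $k\ge4$. Our proof relies on Theorem~\ref{thm:patch} and gives no information for small $k$. The weight $1/\ell$ cannot be replaced by $\ell^{-\gamma}$ for any $\gamma>1$, because graphs of large girth and large chromatic number make the resulting sum arbitrarily small.

It would also be interesting to reduce the loss in Theorem~\ref{thm:local}. Can the factor $\exp(40\sqrt{\log N\log\log N})$ be replaced by a power of $\log N$? A positive answer would imply, for instance, that $\sigma_{K_3}(k)=\log k+O(\log\log k)$.

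Finally, we do not know whether the constant in Corollary~\ref{cor:H}$(1)$ is best possible for fixed $s$ and $t$. By the first part of that corollary, this is now a question about the growth of $n_{K_{s,t}}(k)$ alone.

\end{document}
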